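\documentclass[letterpaper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\title{Rank Drop in Face-Splitting Matrix Products by Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connelly, Thomas and Vinzant proved that for eight semi-generic pairs $(x_i,y_i)\in\PP^2\times\PP^2$, the vectors $x_i\otimes y_i$ are dependent exactly when a quadratic Cremona transformation takes each $x_i$ to $y_i$. We give a one-page proof that uses only the diagonalization of a $3\times3$ matrix and a Vandermonde determinant. The same coordinates lead to short proofs of their trinity correspondence and of their two theorems on seven pairs.
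\end{abstract}

\maketitle

\section{Introduction}

The following question comes from two-view reconstruction in computer vision.

\begin{prob}\label{prob}
Let $Z_k$ be the $k\times 9$ matrix with rows $x_i^\top\otimes y_i^\top$, where $(x_i,y_i)\in\PP^2\times\PP^2$ for $i=1,\dots,k$. Which configurations have $\rank(Z_k)<k$?
\end{prob}

It was answered for $k\le6$ in \cite{partI}, and for $k=7,8,9$ by Connelly, Thomas and Vinzant \cite{CTV}. The main result of \cite{CTV} says that for $k=8$, rank drop is equivalent to the existence of a quadratic Cremona transformation with $x_i\mapsto y_i$. The proof there reconstructs the points in $\PP^3$, passes a quadric through the reconstruction, and projects the quadric to the two planes. It relies on a classification of quadrics with two marked points \cite{bratelund,HK}. We show that all of this can be avoided by first diagonalizing the nullspace of $Z_8$.

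\subsection*{Semi-Genericity}
We keep the convention of \cite{CTV}. To prove a statement for \emph{semi-generic} configurations of $k$ pairs, one must find a nonempty Zariski open set $\mathcal U\subseteq(\PP^2\times\PP^2)^{k-1}$ such that the statement is true whenever each subconfiguration of $k-1$ pairs belongs to $\mathcal U$. Our sets $\mathcal U$ are explicit.

\subsection*{Related work}
The description of a quadratic transformation by two bilinear equations is classical, and is usually traced to Magnus and Seydewitz. The diagonal form of a matrix pencil and the determinantal representations of plane cubics are classical too; see \cite{dolgachev} for background. Bertolini, Magri and Turrini \cite{BMT} showed that the two images of a critical configuration are related by a quadratic transformation. Madhavan et al.\ \cite{madhavan} base a degeneracy test on this map, which they express as a cross product of two vectors of linear forms. An equivalent formula, and the diagonal pencil attached to the standard involution, appear in \cite[Lemma~3.7, Remark~3.8]{CTV}. The cubic curves of Section~\ref{sec:7} are studied in \cite{CTV} and \cite{flatland}.

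The cross product formula produces a quadratic map. One must still show that this map is birational, non-degenerate and defined at the given points, all on a nonempty open set of configurations. Our contribution is to settle these matters together, with one normal form and one example.

\subsection*{Summary of results and organization of the paper}
Section~\ref{sec:tools} fixes notation. The main theorem is Theorem~\ref{thm:8}, and its proof ends in \S\ref{sub:end}. The rest of the paper recovers the other principal results of \cite{CTV}. The trinity correspondence, on which the original proof rests, is derived from the normal form in \S\ref{sub:trinity}. Section~\ref{sec:7} treats $k=7$ without cubic surfaces or computer algebra, and Section~\ref{sec:9} records the case $k=9$. No result of \cite{partI} or \cite{CTV} is used.

\section{Background and Tools}\label{sec:tools}

We work over $\CC$, and write $u$ and $v$ for variable points of the first and second plane. The nullspace of $Z=Z_k$ is
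\[
\N_Z=\{M\in\CC^{3\times3} : y_i^\top Mx_i=0\text{ for all }i\},\qquad \dim\N_Z=9-\rank(Z).
\]
We call a two-dimensional space of matrices a \emph{line}. Changing coordinates in the two planes multiplies these matrices on the left and right by arbitrary invertible matrices, and does not affect $\rank(Z)$.

As in \cite{CTV}, a \emph{Cremona transformation} is always quadratic and non-degenerate. That is, it is a birational map $\PP^2\dashrightarrow\PP^2$ given by three quadratic forms with exactly three common zeros, its \emph{base points}. These are not collinear, since otherwise the forms would vanish on a whole line. If we make them the coordinate points, the forms become a basis of $\langle u_2u_3,u_1u_3,u_1u_2\rangle$. So the Cremona transformations are the maps that, in suitable coordinates on the two planes, equal
\[
\sigma(u)=(u_2u_3:u_1u_3:u_1u_2).
\]
Let $\ell_0$ be the line of diagonal matrices of trace zero. The diagonal entries of $\sigma(u)u^\top$ all equal $u_1u_2u_3$, and the remaining entries are six other distinct monomials. Hence
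\begin{equation}\label{eq:l0}
\sigma(u)^\top Mu\equiv0\iff M\in\ell_0 .
\end{equation}

\section{$k=8$}\label{sec:8}

\begin{thm}[{\cite[Theorem 3.1]{CTV}}]\label{thm:8}
Let $(x_i,y_i)_{i=1}^8$ be semi-generic. Then $\rank(Z_8)<8$ if and only if some Cremona transformation $f$ satisfies $f(x_i)=y_i$ for $i=1,\dots,8$.
\end{thm}

\begin{proof}[Proof of $(\Leftarrow)$]
Choose coordinates with $f=\sigma$. By \eqref{eq:l0} we have $\ell_0\subseteq\N_Z$, so $\rank(Z_8)\le7$.
\end{proof}

\subsection{A Normal Form and an Example}
A line $\ell$ is \emph{generic} if the binary cubic $\det|_\ell$ has three distinct roots. The \emph{epipoles} of $\ell$ are the right kernels (in the first plane) and the left kernels (in the second plane) of its nonzero singular members. The line $\ell_0$ is generic. Its singular members are $\diag(1,-1,0)$, $\diag(0,1,-1)$ and $\diag(1,0,-1)$, so its epipoles are the coordinate points.

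\begin{lem}\label{lem:normal}
Every generic line equals $\ell_0$ in suitable coordinates. If $v^\top Mu=0$ for all $M\in\ell_0$ and neither $u$ nor $v$ is an epipole, then $u_1u_2u_3\ne0$ and $v=\sigma(u)$.
\end{lem}

\begin{proof}
Choose a basis $A,B$ of the line with $A$ invertible. Then $A^{-1}B$ has distinct eigenvalues $\lambda_1,\lambda_2,\lambda_3$, so we may assume $A=I$ and $B=\diag(\lambda_1,\lambda_2,\lambda_3)$. Multiplying by the invertible matrix $\diag(\lambda_2-\lambda_3,\lambda_3-\lambda_1,\lambda_1-\lambda_2)$ makes both traceless, and the line becomes $\ell_0$.

The equations given by $\ell_0$ are
\[
u_1v_1=u_2v_2=u_3v_3 .
\]
If the common value were zero, $u$ and $v$ would have disjoint supports, and one of them would be a coordinate point. So it is nonzero, and $v=(u_1^{-1}:u_2^{-1}:u_3^{-1})=\sigma(u)$.
\end{proof}

Call seven pairs \emph{good} if their nullspace is a generic line and none of the fourteen points is an epipole of it.

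\begin{lem}\label{lem:open7}
The good configurations form a nonempty Zariski open subset of $(\PP^2\times\PP^2)^7$.
\end{lem}

\begin{proof}
Where a given maximal minor of $Z_7$ is nonzero, Cramer's rule gives a basis $A,B$ of the nullspace that is polynomial in the points. Goodness then means that the discriminant of $\det(sA+tB)$ and the vectors $Ax_i\times Bx_i$ and $A^\top y_i\times B^\top y_i$ are all nonzero. These are open conditions.

For an example, take $x_t=(1:t:t^3)$ and $y_t=(t^3:t^2:1)$ for $t=1,\dots,7$. Then
\[
y_tx_t^\top=\begin{pmatrix}t^3&t^4&t^6\\ t^2&t^3&t^5\\ 1&t&t^3\end{pmatrix}.
\]
So $Z_7$ consists of the columns of a $7\times7$ Vandermonde matrix, with the column $t^3$ occurring three times. Its rank is $7$ and its nullspace is $\ell_0$. None of the points is a coordinate point.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:8}}\label{sub:end}

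\begin{proof}[Proof of $(\Rightarrow)$]
By Lemma~\ref{lem:open7} we may take $\mathcal U$ to be the set of good configurations. If $\rank(Z_8)<8$, then $\N_Z$ has dimension at least two, so it equals the nullspace of any seven of the pairs. It is therefore a generic line, and no $x_i$ or $y_i$ is an epipole of it. By Lemma~\ref{lem:normal}, there are coordinates in which $y_i=\sigma(x_i)$ for all $i$.
\end{proof}

\begin{rem}
The proof needs only two of the eight subconfigurations to be good, since two of them already cover all the pairs. One is not enough. Adding the pair $((1:0:0),(0:1:0))$ to the example above makes $Z_8$ rank deficient. But $\sigma$ is the only Cremona transformation through the first seven pairs (see Step 1 below), and it is undefined at $(1:0:0)$.
\end{rem}

\subsection{The Trinity Correspondence}\label{sub:trinity}
Let $\mathcal L$ be the set of generic lines and $\mathcal C$ the set of Cremona transformations. In \cite{CTV} a line is called generic if it has exactly three members of rank two. This agrees with our definition, by Lemma~\ref{lem:normal} and because a line of singular matrices has either no members of rank two or infinitely many.

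Consider triples $(\pi_1,\pi_2,Q)$, where $\pi_1,\pi_2:\PP^3\dashrightarrow\PP^2$ are linear projections with distinct centers $c_1,c_2$, and $Q$ is a smooth quadric containing $c_1$ and $c_2$ but not the line $\overline{c_1c_2}$. Let $\mathcal Q$ be the set of these triples modulo $\mathrm{PGL}(4)$. A \emph{fundamental matrix} of the triple is a nonzero $F$ with $\pi_2(w)^\top F\pi_1(w)\equiv0$.

\begin{thm}[{\cite[Theorems 3.2 and 3.16]{CTV}}]\label{thm:trinity}
The map $f\mapsto\ell(f)=\{M: f(u)^\top Mu\equiv0\}$ is a bijection $\mathcal C\to\mathcal L$. The formula $f=\pi_2\circ(\pi_1|_Q)^{-1}$ defines a $3:1$ map $\mathcal Q\to\mathcal C$. The three triples over $f$ correspond, through their fundamental matrices, to the three singular members of $\ell(f)$.

Moreover, for corresponding objects and any pairs $(x_i,y_i)_{i=1}^k$, the following are equivalent:
\begin{enumerate}
\item $\ell(f)\subseteq\N_Z$, and no $x_i$ or $y_i$ is an epipole of $\ell(f)$.
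\item There are points $p_i\in Q$, lying on no line of $Q$ through a center, with $\pi_1(p_i)=x_i$ and $\pi_2(p_i)=y_i$.
\item $f(x_i)=y_i$ for all $i$, and no $x_i$ or $y_i$ is a base point of $f$ or $f^{-1}$, respectively.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1.} By \eqref{eq:l0}, $\ell(\sigma)=\ell_0$, so every $\ell(f)$ is generic. By Lemma~\ref{lem:normal}, every generic line arises in this way and determines its $f$.

\emph{Step 2.} Take a triple. The quadratic form of $Q$ is nondegenerate on the span of $c_1$ and $c_2$, hence also on the orthogonal complement. So there are coordinates on $\PP^3$ with $c_1=(0:0:0:1)$ and $c_2=(0:0:1:0)$, and coordinates on the two planes, such that
\begin{equation}\label{eq:triple}
Q=\{w_1w_2=w_3w_4\},\qquad \pi_1(w)=(w_1:w_2:w_3),\qquad \pi_2(w)=(w_2:w_1:w_4).
\end{equation}
Here $\pi_1|_Q$ is birational, and on $Q$ we have $\sigma(\pi_1(w))=(w_2w_3:w_1w_3:w_3w_4)=\pi_2(w)$. Thus $f=\sigma$. Only the monomial $w_1w_2$ is repeated in $\pi_2(w)\pi_1(w)^\top$, so the fundamental matrix is $F_0=\diag(1,-1,0)\in\ell_0$, up to scale.

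\emph{Step 3.} Let $F$ be a singular member of $\ell(f)$, and choose coordinates with $(f,F)=(\sigma,F_0)$. We must show that \eqref{eq:triple} is the only triple with these data. Given such a triple, use $\pi_1$ and $\pi_2$ to regard the $u_j$ and $v_j$ as linear forms on $\PP^3$. Then $u_1v_1=u_2v_2$. By unique factorization, $(v_1,v_2)=(u_2,u_1)$ after rescaling the matrix of $\pi_2$. The centers are distinct, so $(u_1,u_2,u_3,v_3)$ is a coordinate system $w$ on $\PP^3$. Finally, $u_2v_2-u_3v_3=w_1w_2-w_3w_4$ vanishes on $Q$ because $f=\sigma$. This gives \eqref{eq:triple}.

\emph{Step 4.} In the coordinates \eqref{eq:triple}, each of (1)--(3) says that all the pairs lie in
\[
\Gamma=\{(u,\sigma(u)):u_1u_2u_3\neq0\}.
\]
For (1) this is Lemma~\ref{lem:normal}. For (3), note that $\sigma$ contracts the coordinate lines to the coordinate points. For (2), the lines of $Q$ through the centers make up $Q\cap\{w_3w_4=0\}$, and $(\pi_1,\pi_2)$ maps the rest of $Q$ onto $\Gamma$.
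\end{proof}

\section{$k=7$}\label{sec:7}

Suppose six pairs have $\rank(Z_6)=6$, and let $M_1,M_2,M_3$ be a basis of their nullspace. Define three ternary cubics
\[
D_x(u)=\det(M_1u,M_2u,M_3u),\quad D_y(v)=\det(M_1^\top v,M_2^\top v,M_3^\top v),\quad D(z)=\det\Big(\sum z_jM_j\Big).
\]
The curves $C_x=\{D_x=0\}$ and $C_y=\{D_y=0\}$ are the \emph{epipolar curves}. They consist of the right and left kernel vectors of the nonzero members of the nullspace. Call the six pairs \emph{good} if all three cubics are smooth. This will be our set $\mathcal U$. For seven pairs, the superscript $\hat\imath$ marks an object formed from the six pairs other than the $i$th.

\begin{thm}[{\cite[Theorem 4.2]{CTV}}]\label{thm:7a}
Let $(x_i,y_i)_{i=1}^7$ be semi-generic. Then $\rank(Z_7)<7$ if and only if there are plane cubics $C_1\ni x_1,\dots,x_7$ and $C_2\ni y_1,\dots,y_7$ and an isomorphism $\psi:C_1\to C_2$ with $\psi(x_i)=y_i$ for all $i$. In that case $C_1=C_x^{\hat\imath}$ and $C_2=C_y^{\hat\imath}$ for every $i$.
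\end{thm}

The cubics $C_1$ and $C_2$ are not assumed to be smooth or irreducible.

\subsection{Six Pairs and Their Cubic Curves}
The determinant of a $3\times3$ matrix of linear forms is singular at any point where the matrix has rank at most one, since its partial derivatives are combinations of $2\times2$ minors. So for good pairs, each of the three matrices above has rank exactly two along its cubic.

\begin{lem}\label{lem:open6}
The good configurations form a nonempty Zariski open subset of $(\PP^2\times\PP^2)^6$. For each of them, the solution set of $v^\top M_1u=v^\top M_2u=v^\top M_3u=0$ is the graph of an isomorphism $\varphi:C_x\to C_y$. In particular $\varphi(x_i)=y_i$.
\end{lem}

\begin{proof}
The equations have a solution $v$ exactly when $u\in C_x$. It is then unique, and is given locally by a nonzero row of the adjugate of $(M_1u,M_2u,M_3u)$. The same holds with the planes exchanged, which gives mutually inverse morphisms between $C_x$ and $C_y$.

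Openness follows from Cramer's rule as before. For an example, let $\N$ be spanned by $M_1=\diag(1,-1,0)$, $M_2=\diag(0,1,-1)$ and the matrix $M_3$ of the form $u_1v_2+u_2v_3+u_3v_1$. Since $M_1u\times M_2u=\sigma(u)$, we get
\[
D_x=\sigma(u)^\top M_3u=u_1^2u_3+u_2^2u_1+u_3^2u_2,\quad D_y=v_1^2v_2+v_2^2v_3+v_3^2v_1,\quad D=z_1z_2(z_1-z_2)+z_3^3 .
\]
All three are smooth. The cubic $\sigma(u)^\top Mu$ vanishes on $C_x$ exactly when it is a multiple of $D_x$, which by \eqref{eq:l0} means $M\in\N$. Hence the vectors $u\otimes\sigma(u)$ with $u\in C_x$ span the six-dimensional annihilator of $\N$. Six of them that form a basis give a good configuration.
\end{proof}

Now let every six of seven pairs be good. Any two of the pairs are distinct and lie on the graph of a bijection, so the $x_i$ are distinct. Any four of the $x_i$ lie on a smooth cubic, so they are not collinear. Also, $\rank(Z_7)<7$ holds exactly when $\N_Z=\N^{\hat\imath}$ for all $i$.

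We use one standard consequence of Riemann--Roch and duality \cite[\S7.3]{liu}: on a reduced plane cubic, a line bundle $L$ of positive degree on every component has $h^0(L)=\deg L$. Indeed, the dualizing sheaf is trivial, so $h^1(L)=h^0(L^{-1})=0$.

\begin{proof}[Proof of Theorem~\ref{thm:7a}]
$(\Rightarrow)$ All the $\N^{\hat\imath}$ equal $\N_Z$, so the isomorphism $\varphi$ of Lemma~\ref{lem:open6} takes $x_i$ to $y_i$ for all seven $i$.

$(\Leftarrow)$ The curve $C_1$ is reduced, because two lines cannot contain all the $x_i$. The bundle $L=\mathcal O_{C_1}(1)\otimes\psi^*\mathcal O_{C_2}(1)$ has degree six, so $h^0(L)=6$. The linear map
\[
\CC^{3\times3}\to H^0(C_1,L),\qquad M\mapsto\psi(u)^\top Mu
\]
therefore has a kernel $K$ of dimension at least three. Since $K\subseteq\N_Z\subseteq\N^{\hat\imath}$, the three spaces are equal and $\rank(Z_7)=6$. It also follows that the graph of $\psi$ lies in the graph of $\varphi$. So $C_1\subseteq C_x^{\hat\imath}$ and $C_2\subseteq C_y^{\hat\imath}$, with equality because the epipolar curves are irreducible.
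\end{proof}

\subsection{Equations for Rank Drop}
In \cite{CTV} the epipolar curves are written in terms of Coble's invariants of six vectors in $\CC^3$. With brackets denoting determinants, put
\[
a^1(u)=\sum[iju][klu][rsu],\qquad \bar a^1=\sum\big([ijr][kls]-[ijs][klr]\big),
\]
where $(ij,kl,rs)$ runs over $(25,13,46)$, $(51,42,36)$, $(14,35,26)$, $(43,21,56)$, $(32,54,16)$. Permuting the six vectors produces two lists $a^1,\dots,a^6$ and $\bar a^1,\dots,\bar a^6$. For $r=2,3$, let $I_r$ be the space of multilinear $\mathrm{SL}(r)$-invariants of six vectors in $\CC^r$. We need the following classical facts; see \cite{coble}, and also \cite[\S9.4]{dolgachev} and \cite[\S2]{HMSV}.
\begin{itemize}
\item $I_2$ and $I_3$ are irreducible $S_6$-modules of dimension five.
\item The $a^j(0,0,1)$ span $I_2$, the $\bar a^j$ span $I_3$, and each list sums to zero.
\item Each $\tau\in S_6$ permutes the two lists in the same way, and in addition multiplies the $a^j$ by $\operatorname{sgn}\tau$.
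\end{itemize}
For six pairs, set $g_x(u)=\sum_j\bar a^j_y\,a^j_x(u)$ and $g_y(v)=\sum_j\bar a^j_x\,a^j_y(v)$, where the subscript indicates which six points are used.

\begin{lem}\label{lem:coble}
For six good pairs, $g_x$ defines $C_x$ and $g_y$ defines $C_y$.
\end{lem}

\begin{proof}
Let $\Delta(u)$ be the determinant of $Z_6$ extended by the three rows $u^\top\otimes e_j^\top$, where $e_1,e_2,e_3$ is the standard basis. Using a basis of $\CC^{3\times3}$ that ends with $M_1,M_2,M_3$ makes this matrix block triangular. So for good pairs, $\Delta$ is a nonzero multiple of $D_x$.

As polynomials in the pairs and $u$, both $\Delta$ and $g_x$ are invariant under $\mathrm{SL}(3)\times\mathrm{SL}(3)$, so it suffices to compare them at $u=e_3$. There both belong to $I_2\otimes I_3$, and both are alternating in the six pairs. By Schur's lemma, the alternating elements form a space of dimension at most one. Finally $g_x\ne0$, since the $a^j_x$ are not all equal and the only relation among the $\bar a^j_y$ is that their sum is zero. The argument for $g_y$ is symmetric.
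\end{proof}

\begin{thm}[{\cite[Theorem 4.11]{CTV}}]\label{thm:7b}
For seven semi-generic pairs, each of the following is equivalent to $\rank(Z_7)<7$:
\begin{enumerate}
\item The curves $C_x^{\hat\imath}$ coincide.
\item The curves $C_y^{\hat\imath}$ coincide.
\item $x_i\in C_x^{\hat\imath}$ and $y_i\in C_y^{\hat\imath}$ for all $i$.
\item $g_x^{\hat\imath}(x_i)=g_y^{\hat\imath}(y_i)=0$ for all $i$.
\item $x_i\in C_x^{\hat\imath}$ for at least four values of $i$.
\end{enumerate}
\end{thm}

Condition (5) is not in \cite{CTV}. It shows that four of the fourteen equations in (4) suffice.

\begin{proof}
Rank drop makes the $\N^{\hat\imath}$ equal, which gives (1) and (2). Since $x_i\in C_x^{\hat\jmath}$ and $y_i\in C_y^{\hat\jmath}$ for $j\ne i$, conditions (1) and (2) together give (3), and each of (1) and (3) gives (5). Lemma~\ref{lem:coble} shows that (3) and (4) are equivalent. By the symmetry between the planes, it remains to deduce rank drop from (5).

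If $x_i\in C_x^{\hat\imath}$, some $F_i\in\N^{\hat\imath}$ of rank two has $F_ix_i=0$. Then also $y_i^\top F_ix_i=0$, so $F_i\in\N_Z$. These matrices have distinct kernels, so (5) gives four distinct singular members of $\PP(\N_Z)$. If $Z_7$ had rank seven, $\PP(\N_Z)$ would be a line in the plane $\PP(\N^{\hat 1})$ meeting the smooth cubic $\{D^{\hat 1}=0\}$ in four points. This is impossible.
\end{proof}

\section{$k=9$}\label{sec:9}

This case is already elementary in \cite[Theorem 5.1]{CTV}, and we claim no simplification. Rank drop means that $\N_Z$ contains some $T\neq0$. If $\rank(T)=r$, then in suitable coordinates every pair satisfies $u_1v_1+\dots+u_rv_r=0$. For $r=1$, each pair has $x_i$ on one fixed line or $y_i$ on another. For $r=2$, we have $(u_1:u_2)=(-v_2:v_1)$ whenever both sides are defined, which is a homography between two pencils of lines. For $r=3$, the matrix $T$ is a correlation taking each $x_i$ to a line through $y_i$.

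\section{Conclusion}

In suitable coordinates, eight semi-generic pairs with dependent rows satisfy $u_1v_1=u_2v_2=u_3v_3$. These equations say that $v$ is the coordinatewise inverse of $u$, which is the Cremona transformation of Theorem~\ref{thm:8}. Substituting $u=(w_1:w_2:w_3)$ and $v=(w_2:w_1:w_4)$ turns them into the quadric of the trinity correspondence. Adding a third bilinear equation gives the isomorphic cubics that answer Problem~\ref{prob} for seven pairs.

\begin{thebibliography}{99}

\bibitem{flatland}
S.~Agarwal, E.~Connelly, A.~Crannell, T.~Duff and R.~R.~Thomas, \emph{A computer vision problem in Flatland}, arXiv:2501.05429.

\bibitem{BMT}
M.~Bertolini, L.~Magri and C.~Turrini, \emph{Critical loci for two views reconstruction as quadratic transformations between images}, J. Math. Imaging Vision \textbf{61} (2019), 1322--1328.

\bibitem{bratelund}
M.~Br{\aa}telund, \emph{Critical configurations for two projective views, a new approach}, J. Symbolic Comput. \textbf{120} (2024), 102226.

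\bibitem{coble}
A.~B.~Coble, \emph{Point sets and allied Cremona groups}, Trans. Amer. Math. Soc. \textbf{16} (1915), 155--198.

\bibitem{partI}
E.~Connelly, S.~Agarwal, A.~Ergur and R.~R.~Thomas, \emph{The geometry of rank drop in a class of face-splitting matrix products: Part I}, arXiv:2301.09826.

\bibitem{CTV}
E.~Connelly, R.~R.~Thomas and C.~Vinzant, \emph{The geometry of rank drop in a class of face-splitting matrix products: Part II}, arXiv:2308.02757. Also circulated as \emph{Lines, quadrics, and Cremona transformations in two-view geometry}.

\bibitem{dolgachev}
I.~V.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem{HK}
R.~Hartley and F.~Kahl, \emph{Critical configurations for projective reconstruction from multiple views}, Int. J. Comput. Vis. \textbf{71} (2007), 5--47.

\bibitem{HMSV}
B.~Howard, J.~Millson, A.~Snowden and R.~Vakil, \emph{A description of the outer automorphism of $S_6$, and the invariants of six points in projective space}, J. Combin. Theory Ser. A \textbf{115} (2008), 1296--1303.

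\bibitem{liu}
Q.~Liu, \emph{Algebraic Geometry and Arithmetic Curves}, Oxford University Press, 2002.

\bibitem{madhavan}
R.~Madhavan, M.~Forlivesi, M.~Bertolini, C.~Turrini, F.~Arrigoni and L.~Magri, \emph{Homaloidal parametrization for detecting critical two-view configurations}, Proc. IEEE/CVF Conference on Computer Vision and Pattern Recognition (2026), 26432--26440.

\end{thebibliography}

\end{document}
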